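\documentclass[12pt]{article}
\usepackage[margin=1in, a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Mo}{\mathring{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{The static Einstein--scalar system with arbitrary non-negative potential: vanishing theorem and diameter bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider static solutions of Einstein's equations coupled to a real scalar field with a smooth potential $V\geq 0$. The spatial slice is complete, has any dimension, and may be bounded by horizons. Nothing is assumed about symmetry, topology, behaviour at infinity or the size of the field. We prove that if the slice is non-compact, then the field is constant and the solution is vacuum. Earlier results of this kind require a convexity-type condition on $V$. It follows that the Lichnerowicz--Anderson theorem for static spacetimes and Reiris' classification of static black holes hold for every non-negative potential. For potentials with finitely many wells, such as the Higgs potential, we also show that the diameter of every non-vacuum solution is bounded in terms of $V$ and the dimension alone.
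\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a connected smooth Riemannian manifold of dimension $n\geq 2$, possibly with boundary, and let $\Mo$ be its interior. Let $N,\phi\in C^\infty(M)$ and $V\in C^\infty(\R)$. We always assume that
\begin{equation}\label{ass:M}
(M,g)\text{ is complete as a metric space},\qquad N>0\text{ in }\Mo,\qquad N=0,\ dN\neq 0\text{ on }\partial M.
\end{equation}
The components of $\partial M$ are the horizons. They need not be compact, and there may be infinitely many of them or none. Set
\[
Lf=\frac1N\dive(N\nabla f),\qquad \cR=\Ric-\frac{\nabla^2N}{N}\qquad\text{in }\Mo .
\]
These are the wave operator on time-independent functions and the spatial part of the Ricci tensor of the static metric $-N^2dt^2+g$. Einstein's equations for this metric, with the scalar field $\phi$ of potential $V$ as source, read
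\begin{equation}\label{eq:ES}
\cR=d\phi\otimes d\phi+\frac{2V(\phi)}{n-1}\,g,\qquad \Delta N=-\frac{2V(\phi)}{n-1}\,N,\qquad L\phi=V'(\phi).
\end{equation}
A solution is \emph{vacuum} if $\phi$ is constant and $V(\phi)=0$. Our standing assumption on the potential is
\begin{equation}\label{ass:V}
V(s)\geq 0\quad\text{for all }s\in\R .
\end{equation}

Much is known about complete vacuum solutions, even without conditions at infinity. Anderson \cite{And} extended a classical theorem of Lichnerowicz by showing that they are flat if $n=3$ and $\partial M=\emptyset$; see \cite{Case,Rei17} for higher dimensions. Reiris \cite{Rei18} classified those with $n=3$ and compact horizon. The problem we address is whether a scalar field can produce new complete solutions.

So far this has been answered only for potentials that are convex or nearly so. Reiris \cite[Theorem 4.6]{Rei17} proved that $\phi$ is constant if $\partial M=\emptyset$, $V$ is bounded below, and $V''+c_nV\geq 0$ for a dimensional constant $c_n>0$. For the Higgs potential $\lambda(s^2-\eta^2)^2$ this condition holds only when $\eta$ is at least of Planck size. Chen \cite{Chen} treated non-negative convex potentials, with manifold-valued fields and an electric field. Colombo, Freitas, Mari and Rigoli \cite{CFMR} allowed a compact horizon, again under a lower bound on the Hessian of the potential. In the asymptotically flat setting, Bekenstein's no-hair theorem \cite{Bek72} requires $sV'(s)\geq0$, and the theorems of Heusler \cite{Heu}, Bekenstein \cite{Bek95} and Sudarsky \cite{Sud} for general $V\geq 0$ require spherical symmetry.

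Non-convex potentials pose a real difficulty. When $V$ has two wells, the scalar equation on Minkowski space has non-constant static solutions, the domain walls. A vanishing theorem must therefore use the gravitational field of the wall, however weak that field is. Planar walls are known not to be static \cite{IS,Vil}, but without symmetry the walls could be curved, numerous and unbounded.

Our proofs use only the following consequences of \eqref{eq:ES}:
\begin{equation}\label{eq:sys}
\cR\geq d\phi\otimes d\phi+\frac{2V(\phi)}{n-1}\,g\ \text{ and }\ L\phi=V'(\phi)\ \text{ in }\Mo,\qquad \nabla^2N=0\ \text{ on }\partial M .
\end{equation}
The last condition follows on multiplying the first equation in \eqref{eq:ES} by $N$. The first result shows that the sign of the potential is all that matters.

\begin{theorem}\label{thm:van}
Let $V$ satisfy \eqref{ass:V}, and let $(M,g,N,\phi)$ satisfy \eqref{ass:M} and \eqref{eq:sys}. If $M$ is not compact, then $\phi$ is constant and $V(\phi)=0$. In particular, every non-compact complete solution of \eqref{eq:ES} is vacuum.
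\end{theorem}

Neither $\phi$ nor $N$ is assumed bounded, and $V$ may grow or oscillate arbitrarily. Since there is no condition at infinity, the theorem excludes scalar hair on static Kaluza--Klein black holes, black strings and branes, and periodic arrays of black holes, as well as on asymptotically flat ones. It fails if $V$ is allowed an arbitrarily small negative part, and it fails for sphere-valued fields; see Proposition \ref{prop:sharp}.

\begin{remark}
System \eqref{eq:sys} allows other matter besides $\phi$. Suppose that this matter interacts with $\phi$ only through gravity and has a stress-energy tensor $T$ that is smooth up to the horizon. Then \eqref{eq:sys} holds provided that $T(e,e)\geq\frac{1}{n-1}\operatorname{tr}T$ for all unit vectors $e$ tangent to $M$. This is true for a static perfect fluid whose pressure does not exceed its energy density, for collisionless matter, and for static massless scalar fields and wave maps. Thus stars made of such matter, and black holes surrounded by it, cannot support a non-constant $\phi$ either.
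\end{remark}

\begin{corollary}\label{cor:class}
Let $V$ satisfy \eqref{ass:V}.
\begin{enumerate}[(i)]
\item If $(M,g,N,\phi)$ satisfies \eqref{ass:M} and \eqref{eq:ES} and $\partial M=\emptyset$, then $\phi$ and $N$ are constant and $g$ is Ricci-flat. If $n=3$, then $g$ is flat.
\item Let $n=3$, and let $M$ be orientable and non-compact with compact non-empty boundary. Then every solution of \eqref{ass:M} and \eqref{eq:ES} has constant $\phi$ and, in the terminology of \cite{Rei18}, is a Schwarzschild black hole, a Boost, or of Myers/Korotkin--Nicolai type.
\item Let $n\geq3$. Every complete non-compact manifold without boundary that solves the Riemannian Einstein--scalar equations $\Ric=d\phi\otimes d\phi+\frac{2}{n-2}V(\phi)g$, $\Delta\phi=V'(\phi)$ is Ricci-flat, with constant $\phi$.
\end{enumerate}
\end{corollary}

Compact non-vacuum solutions do exist. The static patch of de Sitter space is one, and examples with non-constant $\phi$ were found numerically in \cite{TMN}. The second result bounds the size of all of them at once, even though $V$ may vanish.

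\begin{theorem}\label{thm:diam}
Let $V$ satisfy \eqref{ass:V}, and suppose that each zero of $V$ is an isolated critical point. Assume that either $\liminf_{|s|\to\infty}V(s)>0$ or $V$ is periodic. Then there is $v_0>0$, depending only on $n$ and $V$, such that every non-vacuum solution of \eqref{ass:M} and \eqref{eq:sys} satisfies
\[
V(\phi)\geq v_0\ \text{ on }M,\qquad \diam(M,g)\leq\pi\sqrt{\frac{n(n-1)}{2v_0}} .
\]
\end{theorem}

This applies to the Higgs and sine-Gordon potentials for all values of their parameters.

We now describe the proofs. Both theorems come from a Harnack-type inequality (Proposition \ref{pro:harnack}): if $\phi$ is very close to a zero of $V$ at one point, then it is close to that zero on all of $M$. There are two ingredients.

The first is the gradient estimate $|\nabla\phi|^2\leq 2V(\phi)$. For bounded solutions this is due to Modica \cite{Mod} in Euclidean space, and it was extended to manifolds of non-negative Ricci curvature in \cite{RR,FV}. As in \cite{Case,Rei17}, the term $d\phi\otimes d\phi$ in \eqref{eq:sys} produces a quartic term in Bochner's formula. We write the resulting inequality in a divergence form from which $V'$ and $V''$ are absent, and this removes the need for boundedness. The estimate shows that if $\phi$ is very close to a zero of $V$ at a point, then it is close to it on a large ball.

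The second is a sweeping argument. One compares with solutions of an ordinary differential equation whose range is controlled by their energy, so that only the sign of $V$ is used and not that of $V'$. This technique goes back to Cl\'ement and Sweers \cite{CS} and Dancer and Schmitt \cite{DS}. Ignat, Nguyen, Slastikov and Zarnescu \cite{INSZ} use it to prove a maximum principle for the Ginzburg--Landau system with any non-negative potential. In those works the domain is bounded and Euclidean, and a boundary condition is available. Here there is no boundary condition, and the energy of the barrier has to change sign. The new observation is that a geodesic which reaches a contact point has just crossed a wall, and is therefore focused by a definite amount. This focusing lets the energy of the barrier increase until it is positive, and then the gradient estimate forbids contact.

Our method does not cover rotating solutions or an electromagnetic field.

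Section \ref{sec:comp} recalls the comparison geometry of $\cR$. The gradient estimate is proved in Section \ref{sec:grad} and the Harnack inequality in Section \ref{sec:harnack}. Section \ref{sec:main} contains the proofs of the results above and the examples. The Appendix collects elementary facts about horizons.

\section{Laplacian comparison}\label{sec:comp}

Until Proposition \ref{prop:sharp}, we assume \eqref{ass:M}, \eqref{ass:V} and \eqref{eq:sys}. Geodesics have unit speed, and $B_R(y)$ is the open metric ball. By Lemma \ref{lem:horizon}, closed balls are compact, and a shortest path from an interior point is a geodesic that can meet $\partial M$ only at its end.

The material in this section is standard for the Bakry--\'Emery tensor $\cR$ (see \cite{Qian,WW}). We include the proofs because we need the curvature term in \eqref{eq:lap}.

Let $\gamma:[0,\ell]\to\Mo$ be a geodesic with no point conjugate to $z=\gamma(0)$. Near each $\gamma(t)$ with $t>0$, the \emph{radial function} $\rho=|\exp_z^{-1}|$ is defined and smooth. It satisfies $|\nabla\rho|=1$, $\rho\geq d(z,\cdot)$ and $\rho(\gamma(t))=t$.

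\begin{lemma}\label{lem:riccati}
The function $H(t)=L\rho(\gamma(t))$ satisfies
\begin{equation}\label{eq:ric}
H'\leq-\frac{H^2}{n}-\cR(\dot\gamma,\dot\gamma)\qquad\text{in }(0,\ell],
\end{equation}
and
\begin{equation}\label{eq:lap}
H(\ell)\leq\frac n\ell-\int_0^\ell\frac{t^2}{\ell^2}\,\cR(\dot\gamma,\dot\gamma)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Write $H=h+k$, where $h=\Delta\rho(\gamma)$ and $k=(\log N(\gamma))'$. Then
\[
h'\leq-\frac{h^2}{n-1}-\Ric(\dot\gamma,\dot\gamma),\qquad k'=\frac{\nabla^2N(\dot\gamma,\dot\gamma)}{N}-k^2 .
\]
Since $\frac{h^2}{n-1}+k^2\geq\frac{H^2}{n}$, adding these gives \eqref{eq:ric}. Hence
\[
(t^2H)'\leq 2tH-\frac{t^2H^2}{n}-t^2\cR(\dot\gamma,\dot\gamma)\leq n-t^2\cR(\dot\gamma,\dot\gamma).
\]
As $t^2H\to0$ when $t\to0$, integration gives \eqref{eq:lap}.
\end{proof}

\begin{corollary}\label{cor:comp}
Let $y\in\Mo$.
\begin{enumerate}[(i)]
\item There is $C>0$ such that $\int_{B_R(y)}N\leq CR^{n+1}$ for all $R\geq1$.
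\item If $M$ is not compact, there is a geodesic $\gamma:[0,\infty)\to\Mo$ with $\gamma(0)=y$ and
\[
\int_0^\infty\Big(\big|(\phi\circ\gamma)'\big|^2+V(\phi\circ\gamma)\Big)\,dt<\infty .
\]
\item If $\cR\geq\lambda g$ for a constant $\lambda>0$, then $\diam(M,g)\leq\pi\sqrt{n/\lambda}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) In polar coordinates at $y$, write $N\,dv_g=\mathcal J(t,\theta)\,dt\,d\theta$. Before the geodesic in the direction $\theta$ stops minimizing or reaches $\partial M$, we have $\partial_t\log\mathcal J=H\leq n/t$, because $\cR\geq0$. So $\mathcal J\leq Ct^n$ for $t$ larger than a small fixed $t_0>0$, and (i) follows.

(ii) Shortest paths from $y$ to a divergent sequence of points subconverge to a ray $\gamma$. This ray lies in $\Mo$ and has no conjugate points. We have $H\geq0$ along it, since otherwise \eqref{eq:ric} would force $H\to-\infty$ in finite time. Then \eqref{eq:lap} gives $\int_{\ell/2}^\ell\cR(\dot\gamma,\dot\gamma)\,dt\leq 4n/\ell$ for every $\ell>0$. Summing over $\ell=2^j$, $j\geq1$, and using \eqref{eq:sys}, we obtain (ii).

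(iii) Along a shortest path between interior points, \eqref{eq:ric} gives $\big(\arctan(H/\sqrt{n\lambda})\big)'\leq-\sqrt{\lambda/n}$. This bounds its length by $\pi\sqrt{n/\lambda}$.
\end{proof}

\section{Gradient estimate}\label{sec:grad}

This section is devoted to the following form of Modica's estimate, in which $\phi$ may be unbounded.

\begin{proposition}\label{pro:modica}
We have $|\nabla\phi|^2\leq 2V(\phi)$ on $M$.
\end{proposition}

Set
\[
w=|\nabla\phi|^2,\qquad P=\tfrac12w-V(\phi).
\]
We first derive an inequality for $P$ in which the potential does not appear.

\begin{lemma}\label{lem:P}
In $\Mo\cap\{w>0\}$,
\begin{equation}\label{eq:P}
\frac1N\dive\Big(\frac Nw\nabla P\Big)\geq w-\frac{|\nabla P|^2}{w^2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:sys} and \eqref{ass:V},
\[
\Ric-\nabla^2\log N=\cR+d\log N\otimes d\log N\geq d\phi\otimes d\phi .
\]
Bochner's formula for $L$ therefore gives $\frac12Lw\geq|\nabla^2\phi|^2+V''(\phi)w+w^2$. Also $L(V(\phi))=V''(\phi)w+V'(\phi)^2$, so
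\[
LP\geq|\nabla^2\phi|^2-V'(\phi)^2+w^2 .
\]
Next, $\nabla^2\phi(\nabla\phi,\cdot)=\frac12\nabla w=\nabla P+V'(\phi)\nabla\phi$. Hence
\[
w|\nabla^2\phi|^2-V'(\phi)^2w\geq|\nabla P|^2+2V'(\phi)\langle\nabla\phi,\nabla P\rangle=\langle\nabla w,\nabla P\rangle-|\nabla P|^2 .
\]
Together these give $wLP-\langle\nabla w,\nabla P\rangle\geq w^3-|\nabla P|^2$. Dividing by $w^2$ yields \eqref{eq:P}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:modica}]
Let $q=n+1\geq3$ and $P_+=\max\{P,0\}$. By \eqref{ass:V},
\begin{equation}\label{eq:w2P}
w\geq 2P\qquad\text{on }\{P>0\}.
\end{equation}
It follows that the vector field $NP_+^qw^{-1}\nabla P$, extended by zero to $\{P\leq0\}$, is of class $C^1$ on $M$. It vanishes on $\partial M$. For a compactly supported Lipschitz function $\eta$, the divergence theorem and \eqref{eq:P} give
\[
0\geq\int_{\{P>0\}}N\Big[\eta^2P^qw+\Big(q-\frac Pw\Big)\eta^2\frac{P^{q-1}}{w}|\nabla P|^2+2\eta\frac{P^q}{w}\langle\nabla\eta,\nabla P\rangle\Big].
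\]
By \eqref{eq:w2P}, $q-P/w\geq1$. Young's inequality and \eqref{eq:w2P} then yield
\[
2\int_MN\eta^2P_+^{q+1}\leq\int_{\{P>0\}}N\eta^2P^qw\leq\int_{\{P>0\}}N\frac{P^{q+1}}{w}|\nabla\eta|^2\leq\frac12\int_MNP_+^q|\nabla\eta|^2 .
\]
Fix $y\in\Mo$ and $R\geq1$. Take $\eta=\zeta^{q+1}$ with $\zeta=\min\{1,(2-d(y,\cdot)/R)_+\}$. The function $f=\zeta^2P_+$ then satisfies
\[
\int_MNf^{q+1}\leq\Big(\frac{q+1}{2R}\Big)^2\int_{B_{2R}(y)}Nf^q .
\]
By H\"older's inequality and Corollary \ref{cor:comp}(i),
\[
\int_{B_R(y)}NP_+^{q+1}\leq\int_MNf^{q+1}\leq\Big(\frac{q+1}{2R}\Big)^{2q+2}\int_{B_{2R}(y)}N\leq CR^{-n-3}.
\]
Letting $R\to\infty$ gives $P\leq0$.
\end{proof}

As in \cite{Mod}, the estimate prevents $\phi$ from crossing a zero of $V$.

\begin{corollary}\label{cor:dich}
Either $\phi$ is constant and $V(\phi)=0$, or $\phi$ takes its values in a single connected component of $\{V>0\}$.
\end{corollary}

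\begin{proof}
Suppose that $\phi$ takes a value $a$ with $V(a)=0$. Then $V'(a)=0$, so $V(s)\leq C(s-a)^2$ near $a$. By Proposition \ref{pro:modica}, $|\nabla\phi|\leq\sqrt{2C}\,|\phi-a|$ near every point of $\{\phi=a\}$. By Gronwall's inequality this closed set is open, so it is all of $M$.
\end{proof}

\section{Harnack inequality}\label{sec:harnack}

The following estimate is the core of the paper. It holds whether or not $M$ is compact.

\begin{proposition}\label{pro:harnack}
Let $I=(a,b)$, with $-\infty\leq a<b\leq\infty$, be a connected component of $\{V>0\}$. Let $s_3\in I$, and suppose that
\begin{equation}\label{eq:tension}
\int_a^{s_3}\sqrt{V(s)}\,ds<\infty .
\end{equation}
Then there is $\underline s\in(a,s_3)$, depending only on $n$, $V$ and $s_3$, such that every solution with values in $I$ satisfies
\[
\inf_M\phi<\underline s\qquad\Longrightarrow\qquad\phi<s_3\ \text{ on }M .
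\]
\end{proposition}

Condition \eqref{eq:tension} is automatic if $a$ is finite. In all cases it implies
\begin{equation}\label{eq:end}
\liminf_{s\downarrow a}V(s)=0,\qquad\int_a^{s_3}\frac{ds}{\sqrt{V(s)}}=\infty .
\end{equation}
For finite $a$, this follows from $V(s)\leq C(s-a)^2$. For $a=-\infty$, it follows from \eqref{eq:tension} and the Cauchy--Schwarz inequality.

Fix $s_1,s_2$ with $a<s_1<s_2<s_3$, and put
\begin{equation}\label{eq:const}
m=\min_{[s_1,s_3]}V>0,\qquad\Lambda=\frac{s_3-s_1}{\sqrt m},\qquad\mu=\frac{(s_2-s_1)^2}{4\Lambda}.
\end{equation}
The barriers are radial functions with a profile $\psi$ that solves $\psi'=p(\psi)$ and starts at rest from a level $s_0$ near $a$. We choose $p$ by prescribing the energy $\frac12\psi'^2-V(\psi)$ as a function $E$ of the level. The energy starts slightly negative, decreases slowly up to the level $s_2$, and becomes positive before the level $s_3$.

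\begin{lemma}\label{lem:barrier}
There are $\eps_0>0$ and a compact interval $J\subset(a,s_1)$ of positive length with the following property. For each $s_0\in J$ there is $E\in C^\infty([s_0,s_3])$ such that $V+E>0$ on $(s_0,s_3]$ and $p=\sqrt{2(V+E)}$ satisfies:
\begin{enumerate}[(i)]
\item $p(s)/\sqrt{s-s_0}$ lies between two positive constants on $(s_0,s_3]$;
\item $p\geq\sqrt m$ on $[s_1,s_3]$, and $E(s_3)>0$;
\item $-E'/p\geq\eps_0$ on $(s_0,s_2]$, and $-E'/p\geq-\mu/2$ on $[s_2,s_3]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth non-decreasing function with $\chi=0$ on $(-\infty,s_2]$ and $\chi=1$ on $[s_3,\infty)$. Choose $\delta>0$ such that
\begin{equation}\label{eq:delta}
\delta\leq\frac m4,\qquad\frac{3\delta\max\chi'}{\sqrt m}\leq\frac\mu2 .
\end{equation}
By \eqref{eq:end}, there is $\sigma\in(a,s_1)$ with $V(\sigma)<\delta$. By Sard's theorem, $V$ has a regular value $v\in(V(\sigma),\delta)$. Let $\bar s$ be the largest point of $[\sigma,s_3]$ at which $V=v$. Then $\sigma<\bar s<s_1$, $V>v$ on $(\bar s,s_3]$, and $V'(\bar s)>0$. Choose $J=[s_*,\bar s]$ with $\sigma<s_*<\bar s$ and $V'>0$ on $J$.

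The quotient $(V(s)-V(s_0))/(s-s_0)$, with the value $V'(s_0)$ when $s=s_0$, is continuous and positive on the compact set $\{s_0\in J,\ s_0\leq s\leq s_3\}$. Let $c>0$ be its minimum. Put $\eps=\min\{c/2,\ \delta/(s_3-s_*)\}$ and, for $s_0\in J$,
\[
E(s)=-V(s_0)-\eps(s-s_0)+3\delta\chi(s).
\]
Then $V+E$ vanishes at $s_0$ and is at least $\frac c2(s-s_0)$, which gives (i). Since $0<V(s_0)<\delta$, we have $-2\delta\leq E\leq3\delta$ and $E(s_3)\geq\delta$. In particular $p^2\geq2m-4\delta\geq m$ on $[s_1,s_3]$, which gives (ii). Finally, $-E'=\eps-3\delta\chi'$. So (iii) follows from (ii) and \eqref{eq:delta}, with
\[
\eps_0=\eps\,\Big(6\delta+2\max_{[s_*,s_3]}V\Big)^{-1/2}.\qedhere
\]
\end{proof}

We now sweep outwards from a large ball.

\begin{lemma}\label{lem:sweep}
Let $J$ and $\eps_0$ be as in Lemma \ref{lem:barrier}, and let
\begin{equation}\label{eq:R}
R>\max\Big\{4\Lambda,\ \frac{4n}{\mu},\ \frac{2n}{\eps_0}\Big\}.
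\end{equation}
If $y\in\Mo$ and $\phi<\min J$ on $B_R(y)$, then $\phi<s_1$ on $M$.
\end{lemma}

\begin{proof}
By Sard's theorem, there is $s_0\in J$ such that $\nabla\phi\neq0$ on $\{\phi=s_0\}$. We show that the closed set $D=\{\phi\geq s_0\}$ is empty. Suppose that it is not. With $E$ and $p$ from Lemma \ref{lem:barrier}, define
\[
F(s)=\int_{s_0}^{\min\{s,s_3\}}\frac{d\tau}{p(\tau)}\quad(s\geq s_0),\qquad r=d(y,\cdot),\qquad Z=F(\phi)-r\quad\text{on }D .
\]
By Lemma \ref{lem:barrier}(i), $F$ is continuous and bounded. Since closed balls are compact, $Z$ attains its maximum over $D$ at some point $x_*$. By hypothesis, $r_*:=r(x_*)\geq R$. Let $\gamma:[0,r_*]\to M$ be a shortest path from $y$ to $x_*$, so that $r(\gamma(t))=t$.

\medskip
\noindent\emph{Step 1: $\phi(x_*)>s_0$.} Suppose that $\phi(x_*)=s_0$. Let $c(t)$ be the integral curve of $\nabla\phi$ through $x_*$. It stays in $M$, because $\nabla\phi$ is tangent to $\partial M$ by Lemma \ref{lem:horizon}(i). For small $t>0$, the difference $\phi(c(t))-s_0$ is at least a positive multiple of $t$. By Lemma \ref{lem:barrier}(i), $F(\phi(c(t)))$ is then at least a positive multiple of $\sqrt t$. On the other hand, $r(c(t))\leq r_*+Ct$. So $Z(c(t))>Z(x_*)$ for small $t>0$, a contradiction.

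\medskip
\noindent\emph{Step 2: $\phi(x_*)<s_3$.} Since $E(s_3)>0$, there are $s'\in(s_2,s_3)$ and $\theta<1$ such that $\sqrt{2V}\leq\theta p$ on $[s',s_3]$. Suppose that $\phi(x_*)\geq s_3$. Then $\phi(\gamma(t))>s'$ for $t$ near $r_*$. By Proposition \ref{pro:modica}, and because $F$ is constant on $[s_3,\infty)$, the function $F(\phi(\gamma(t)))$ is $\theta$-Lipschitz for such $t$. Hence $Z(\gamma(t))\geq Z(x_*)+(1-\theta)(r_*-t)$, a contradiction.

\medskip
\noindent\emph{Step 3: $x_*\in\Mo$.} By Steps 1 and 2, $D$ is a neighbourhood of $x_*$ and $F(\phi)$ is smooth near $x_*$. Suppose that $x_*\in\partial M$. Along the inward normal geodesic from $x_*$, the derivative of $F(\phi)$ vanishes at $x_*$, while $r$ decreases at a linear rate; see Lemma \ref{lem:horizon}(i) and (iii). So $Z$ increases, a contradiction.

\medskip
\noindent\emph{Step 4: the inequality at the contact point.} We use Calabi's support function \cite{Cal}. Put $\ell=r_*/2$. Since $\gamma$ is minimizing, no point of $\gamma((\ell,r_*])$ is conjugate to $\gamma(\ell)$. Let $\rho$ be the radial function from $\gamma(\ell)$, defined near $x_*$. Then $r\leq\ell+\rho$, with equality at $x_*$. So $F(\phi)-\rho$ has a local maximum at $x_*$.

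At $x_*$ we therefore have $|\nabla\phi|=p(\phi)$ and $L(F(\phi))\leq L\rho$. Using $L\phi=V'(\phi)$ and $pp'=V'+E'$, we compute at $x_*$
\[
L(F(\phi))=\frac{V'}{p}-\frac{p'}{p^2}|\nabla\phi|^2=\frac{V'-pp'}{p}=-\frac{E'}{p}.
\]
Now apply \eqref{eq:lap} to $\gamma|_{[\ell,r_*]}$, and use $\cR\geq d\phi\otimes d\phi$ and $\ell\geq R/2$. This gives
\begin{equation}\label{eq:contact}
-\frac{E'}{p}\big(\phi(x_*)\big)\leq\frac{2n}{R}-\int_\ell^{r_*}\frac{(t-\ell)^2}{\ell^2}\,\big|(\phi\circ\gamma)'\big|^2\,dt .
\end{equation}

\medskip
\noindent\emph{Step 5: conclusion.} There are two cases.

\smallskip
\noindent\emph{Case 1: $\phi(x_*)\leq s_2$.} Lemma \ref{lem:barrier}(iii) and \eqref{eq:contact} give $\eps_0\leq2n/R$, which contradicts \eqref{eq:R}.

\smallskip
\noindent\emph{Case 2: $\phi(x_*)>s_2$.} Since $\phi(y)<s_1$, there is $t_1\in(0,r_*)$ with $\phi(\gamma(t_1))=s_1$. The point $\gamma(t_1)$ lies in $D$, so $Z(\gamma(t_1))\leq Z(x_*)$. With Lemma \ref{lem:barrier}(ii), this gives
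\[
r_*-t_1\leq F(s_3)-F(s_1)\leq\Lambda .
\]
Thus $\phi$ rises by more than $s_2-s_1$ on a final segment of $\gamma$ of length at most $\Lambda$. As $\ell\geq2\Lambda$, we have $t-\ell\geq\ell/2$ on this segment. By the Cauchy--Schwarz inequality, the integral in \eqref{eq:contact} is at least
\[
\frac14\int_{t_1}^{r_*}\big|(\phi\circ\gamma)'\big|^2\,dt\geq\frac{(s_2-s_1)^2}{4\Lambda}=\mu .
\]
Lemma \ref{lem:barrier}(iii) and \eqref{eq:contact} now give $-\mu/2\leq2n/R-\mu$, which contradicts \eqref{eq:R}.

Hence $D$ is empty, and $\phi<s_0<s_1$ on $M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:harnack}]
Fix $R$ as in \eqref{eq:R}. On $I$, define $U(s)=\int_{s_3}^s(2V)^{-1/2}$. This function is increasing, and $U(s)\to-\infty$ as $s\downarrow a$ by \eqref{eq:end}. Define $\underline s$ by $U(\underline s)=U(\min J)-R$. None of these choices depends on the solution.

If $\inf_M\phi<\underline s$, there is $y\in\Mo$ with $\phi(y)<\underline s$. By Proposition \ref{pro:modica}, $U(\phi)$ is $1$-Lipschitz on $M$. So $\phi<\min J$ on $B_R(y)$, and Lemma \ref{lem:sweep} gives $\phi<s_1<s_3$ on $M$.
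\end{proof}

\section{Vanishing theorem and diameter bound}\label{sec:main}

System \eqref{eq:sys} is unchanged when $\phi$ and $V(s)$ are replaced by $-\phi$ and $V(-s)$. So Proposition \ref{pro:harnack} has a counterpart at the right end of $I$.

\begin{proof}[Proof of Theorem \ref{thm:van}]
Suppose that the conclusion fails. By Corollary \ref{cor:dich}, $\phi$ takes its values in a component $I=(a,b)$ of $\{V>0\}$. Fix $y\in\Mo$, and let $\gamma$ be the geodesic from Corollary \ref{cor:comp}(ii). Since $V(\phi\circ\gamma)$ is integrable on $[0,\infty)$, the function $\phi\circ\gamma$ cannot stay in a compact subset of $I$. By symmetry we may assume that its infimum is $a$. It then takes every value in $(a,\phi(y)]$, so
\[
\int_a^{\phi(y)}\sqrt{V(s)}\,ds\leq\int_0^\infty\sqrt{V(\phi\circ\gamma)}\,\big|(\phi\circ\gamma)'\big|\,dt<\infty .
\]
Thus Proposition \ref{pro:harnack} applies with $s_3=\phi(y)$. As $\inf_M\phi=a$, it gives $\phi<\phi(y)$ on $M$, which is false at $y$.
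\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
(i) If $M$ is not compact, the solution is vacuum by Theorem \ref{thm:van}. If $M$ is compact, integrating the second equation in \eqref{eq:ES} gives $V(\phi)\equiv0$, and the solution is vacuum by Corollary \ref{cor:dich}. A complete static vacuum solution without boundary has constant $N$ and Ricci-flat $g$ by \cite[Theorem 4.1]{Rei17}, applied with zero mass.

(ii) By Theorem \ref{thm:van}, we have $N\Ric=\nabla^2N$ and $\Delta N=0$. The classification theorem of \cite{Rei18} states that a metrically complete orientable solution of these equations with $n=3$, whose boundary $\partial M=\{N=0\}$ is compact and non-empty, is of one of the three listed types.

(iii) Since $V\geq0$, system \eqref{eq:sys} holds with $N\equiv1$, and Theorem \ref{thm:van} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diam}]
Consider a non-vacuum solution. By Theorem \ref{thm:van}, $M$ is compact. By Corollary \ref{cor:dich}, $\phi$ takes its values in a component $I=(a,b)$ of $\{V>0\}$.

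Suppose that $a$ is finite. It is an isolated critical point of $V$, so we can fix $s_3\in I$, depending only on $V$ and $a$, with $V'>0$ on $(a,s_3]$. Let $\underline s$ be given by Proposition \ref{pro:harnack}. If $\min_M\phi<\underline s$, then $a<\phi<s_3$ on $M$. Since $N=0$ on $\partial M$, this gives
\[
0=\int_M\dive(N\nabla\phi)=\int_MNV'(\phi)>0,
\]
a contradiction. Hence $\phi\geq\underline s>a$ on $M$. In the same way, if $b$ is finite, $\phi$ stays a definite distance below $b$.

The set $\{V>0\}$ has finitely many components, up to translation by a period in the periodic case. So $\phi$ stays at a distance from $\{V=0\}$ that is bounded below in terms of $n$ and $V$. By the hypotheses on $V$, we get $V(\phi)\geq v_0$ for some $v_0=v_0(n,V)>0$. Then $\cR\geq\frac{2v_0}{n-1}g$, and Corollary \ref{cor:comp}(iii) gives the diameter bound.
\end{proof}

We finish with two known examples, which show that Theorem \ref{thm:van} needs both the sign of $V$ and the fact that $\phi$ is real-valued. The first is the thick wall of Gremm \cite{Gre}.

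\begin{proposition}\label{prop:sharp}
Let $n\geq3$.
\begin{enumerate}[(i)]
\item For every $\theta>0$ there is a smooth periodic potential with $\max V>0$ and $\min V=-\theta\max V$ for which \eqref{ass:M} and \eqref{eq:ES} have a solution on $M=\R^n$ with non-constant $\phi$.
\item The static Einstein equations for maps into the unit sphere $S^2$, with $V\equiv0$, have a complete non-compact solution with non-constant field.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $g=dz^2+e^{2A(z)}|dx|^2$ on $\R\times\R^{n-1}$, which is complete, and let $N=e^{A(z)}$ and $\phi=\phi(z)$. Then \eqref{eq:ES} reduces to
\[
(n-1)A''=-\phi'^2,\qquad A''+nA'^2=-\frac{2V(\phi)}{n-1},\qquad\phi''+nA'\phi'=V'(\phi).
\]
With $k^2=\frac{n-1}{n}\theta$, these equations hold for
\[
\phi=k\arctan(\sinh z),\qquad A=-\frac{k^2}{n-1}\log\cosh z,\qquad V(s)=\frac{k^2}{2}\Big(\cos^2\frac sk-\theta\sin^2\frac sk\Big).
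\]

(ii) Take $M=S^2\times\R^{n-2}$ with the product metric and $N\equiv1$. The projection $\phi:M\to S^2$ is harmonic, and $\Ric=\phi^*g_{S^2}$.
\end{proof}

\appendix
\section{Appendix: shortest paths and horizons}

\begin{lemma}\label{lem:horizon}
Assume \eqref{ass:M} and \eqref{eq:sys}.
\begin{enumerate}[(i)]
\item The boundary $\partial M$ is totally geodesic, and $\nabla\phi$ is tangent to it.
\item Closed balls are compact, and any two points are joined by a shortest path. A shortest path $\gamma:[0,\ell]\to M$ with $\gamma(0)\in\Mo$ is a geodesic, and $\gamma([0,\ell))\subset\Mo$. If $\gamma(\ell)\in\partial M$, then $\gamma$ is transversal to $\partial M$ there.
\item Let $y\in\Mo$ and $x\in\partial M$, and let $c(t)$ be the inward normal geodesic from $x$. Then there is $\theta>0$ such that $d(y,c(t))\leq d(y,x)-\theta t$ for all small $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
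(i) Up to sign, the second fundamental form of $\partial M$ is the restriction of $\nabla^2N/|\nabla N|$, which is zero. Moreover, $\langle\nabla N,\nabla\phi\rangle=N(V'(\phi)-\Delta\phi)$ vanishes on $\partial M$.

(ii) The first sentence is the Hopf--Rinow theorem for complete locally compact length spaces. In Fermi coordinates near $\partial M$ we have $g=d\tau^2+g_\tau$, and $\partial_\tau g_\tau=0$ at $\tau=0$ by (i). So the metric $d\tau^2+g_{|\tau|}$ on the double of $M$ is of class $C^2$, and its geodesics are determined by their initial data.

Folding the double onto $M$ does not increase lengths. Hence $\gamma$ is a shortest path in the double, and so it is a geodesic. If it were tangent to the totally geodesic hypersurface $\partial M$ at some point, it would lie in $\partial M$, contrary to $\gamma(0)\in\Mo$. So $\gamma$ is transversal to $\partial M$ wherever they meet. As $\gamma$ stays in $M$, they can meet only at $t=\ell$.

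(iii) Let $\gamma:[0,\ell]\to M$ be a shortest path from $y$ to $x$, and put $e=\dot\gamma(\ell)$ and $\nu=\dot c(0)$. By (ii), $\langle e,\nu\rangle<0$, so $|Ke+\nu|<K$ for some large $K$. In a half-space chart at $x$, the straight segment from $\gamma(\ell-Kt)$ to $c(t)$ has length $t|Ke+\nu|+O(t^2)$. Therefore
\[
d(y,c(t))\leq\ell-\big(K-|Ke+\nu|\big)t+O(t^2).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{And} M.~T. Anderson, \emph{On the structure of solutions to the static vacuum Einstein equations}, Ann. Henri Poincar\'e 1 (2000), 995--1042.

\bibitem{Bek72} J.~D. Bekenstein, \emph{Nonexistence of baryon number for static black holes}, Phys. Rev. D 5 (1972), 1239--1246.

\bibitem{Bek95} J.~D. Bekenstein, \emph{Novel ``no-scalar-hair'' theorem for black holes}, Phys. Rev. D 51 (1995), R6608--R6611.

\bibitem{Cal} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. 25 (1958), 45--56.

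\bibitem{Case} J.~S. Case, \emph{The nonexistence of quasi-Einstein metrics}, Pacific J. Math. 248 (2010), 277--284.

\bibitem{Chen} B.-L. Chen, \emph{On stationary solutions to the non-vacuum Einstein field equations}, arXiv:1606.05774.

\bibitem{CS} Ph. Cl\'ement and G. Sweers, \emph{Existence and multiplicity results for a semilinear elliptic eigenvalue problem}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 14 (1987), 97--121.

\bibitem{CFMR} G. Colombo, A. Freitas, L. Mari and M. Rigoli, \emph{Some splitting and rigidity results for sub-static spaces}, arXiv:2412.05238.

\bibitem{DS} E.~N. Dancer and K. Schmitt, \emph{On positive solutions of semilinear elliptic equations}, Proc. Amer. Math. Soc. 101 (1987), 445--452.

\bibitem{FV} A. Farina and E. Valdinoci, \emph{A pointwise gradient bound for elliptic equations on compact manifolds with nonnegative Ricci curvature}, Discrete Contin. Dyn. Syst. 30 (2011), 1139--1144.

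\bibitem{Gre} M. Gremm, \emph{Four-dimensional gravity on a thick domain wall}, Phys. Lett. B 478 (2000), 434--438.

\bibitem{Heu} M. Heusler, \emph{A no-hair theorem for self-gravitating nonlinear sigma models}, J. Math. Phys. 33 (1992), 3497--3502.

\bibitem{INSZ} R. Ignat, L. Nguyen, V. Slastikov and A. Zarnescu, \emph{The Ginzburg-Landau system with general potential: maximum principle and gradient estimates}, arXiv preprint, 2026.

\bibitem{IS} J. Ipser and P. Sikivie, \emph{Gravitationally repulsive domain wall}, Phys. Rev. D 30 (1984), 712--719.

\bibitem{Mod} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem{Qian} Z. Qian, \emph{Estimates for weighted volumes and applications}, Quart. J. Math. Oxford Ser. (2) 48 (1997), 235--242.

\bibitem{RR} A. Ratto and M. Rigoli, \emph{Gradient bounds and Liouville's type theorems for the Poisson equation on complete Riemannian manifolds}, Tohoku Math. J. (2) 47 (1995), 509--519.

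\bibitem{Rei17} M. Reiris, \emph{On static solutions of the Einstein--scalar field equations}, Gen. Relativity Gravitation 49 (2017); arXiv:1507.04570.

\bibitem{Rei18} M. Reiris, \emph{A classification theorem for static vacuum black holes}, Parts I and II, Pure Appl. Math. Q. 14 (2018); Part I is arXiv:1806.00818.

\bibitem{Sud} D. Sudarsky, \emph{A simple proof of a no-hair theorem in Einstein--Higgs theory}, Classical Quantum Gravity 12 (1995), 579--584.

\bibitem{TMN} T. Torii, K. Maeda and M. Narita, \emph{Toward the no-scalar-hair conjecture in asymptotically de Sitter spacetime}, Phys. Rev. D 59 (1999), 064027.

\bibitem{Vil} A. Vilenkin, \emph{Gravitational field of vacuum domain walls}, Phys. Lett. B 133 (1983), 177--179.

\bibitem{WW} G. Wei and W. Wylie, \emph{Comparison geometry for the Bakry--Emery Ricci tensor}, J. Differential Geom. 83 (2009), 377--405.

\end{thebibliography}

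\end{document}
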